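# A short proof that minimum-move motion planning for rectangles is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanj and Parsa proved that moving $k$ axis-parallel rectangles to their targets in the fewest translation steps is fixed-parameter tractable in $k$, in five settings. We give one short proof for all five. It uses no grid, no geometric case analysis of collisions and no linear-programming algorithm. It also improves every running time; in the plane the dependence on $k$ drops to $k^{O(k)}$. A separate short argument reproves their grid theorem and gives a singly exponential algorithm for serial motion in a box.

## 1. Problem, previous work and results

### The problem

There are $k$ robots. Robot $i$ at position $p_i=(x_i,y_i)$ is the open rectangle $p_i+(0,w_i)\times(0,h_i)$. The workspace is the plane or an axis-parallel box. A placement $p=(p_1,\dots,p_k)\in\mathbb R^{2k}$ is *free* if the robots are pairwise disjoint and lie in the workspace.

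We are given free placements $s,t$ and a finite nonempty set $V=-V$ of nonzero vectors. The motion is *axis-parallel* if $V=\{(\pm1,0),(0,\pm1)\}$. All data are rational, and $N$ is their total bit length.

In a *parallel step*, each robot chooses a velocity in $V$ and a stopping time, possibly $0$. All robots start together, and each moves until its stopping time. In a *serial step*, at most one robot moves. A *schedule* is a sequence of steps from $s$ to $t$ during which the placement is always free. We want a schedule with the fewest steps. For unit vectors, this is the common-speed model of Kanj and Parsa [1].

### The main theorem

**Theorem 1.** *Consider serial or parallel motion, either in the plane with any $V$, or in a box with axis-parallel $V$. Put $\sigma=4$ in the plane and $\sigma=2k^{4k}$ in a box. In time*
$$(25k^3|V|)^{k\sigma}\,(N+\sigma)^{O(1)}$$
*one can compute an optimal schedule with rational coordinates, or decide that no schedule exists. In the plane, deciding whether $\ell$ steps suffice is in NP.*

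The best previous bounds I know are those of [1]. The table omits factors polynomial in $N$.

| Setting | Kanj–Parsa [1] | Theorem 1 |
|---|---|---|
| plane, serial, axis-parallel | $k^{16k}2^{20k^2+8k}$ | $(100k^3)^{4k}$ |
| plane, serial, given $V$ | $(4^{32k}k\lvert V\rvert)^{4k}$ | $(25k^3\lvert V\rvert)^{4k}$ |
| plane, parallel, axis-parallel | $5^{2k^3}8^{4k^2}$ | $(100k^3)^{4k}$ |
| box, serial | $2^{2^{\Theta(k^2)}}$ | $2^{2^{O(k\log k)}}$ |
| box, parallel | $2^{2^{\Theta(k^2)}}$ | $2^{2^{O(k\log k)}}$ |
| plane, parallel, given $V$ | not treated | $(25k^3\lvert V\rvert)^{4k}$ |

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, reproves the grid theorem of [1] and lowers the fourth row to $2^{O(k^3\log k)}$. The hardness results of [1] are separate theorems and are not considered here.

Among later work, Eiben, Kanj and Parsa [2] showed that the parallel axis-parallel problem becomes W[1]-hard when obstacles are added. De Berg, Gudmundsson, Kramer, Rieck and Wong [3] gave simplified $2^{2^{O(k\log k)}}$-time algorithms for two other objectives, total distance and makespan.

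### What is new

The proof in [1] develops three algorithms:

- The first rests on an inductive grid theorem.
- The second compares up to 32 pairs of edges for each moving and resting robot, with four cases per pair.
- The third adds fourteen subcases, up to symmetry, for two moving robots.

The last two solve a linear program in every branch. The present proof rests on two observations instead.

1. **Cut each step at the moments when robots stop, and take the durations of the pieces as unknowns.** Every collision, in every setting, is then described by the single formula (1) below. The durations can be found by solving linear equations.
2. **Count slides, in which all robots move parallel to one direction.** A slide costs one parallel step or $k$ serial steps. In the plane, four explicit slides suffice. This lowers the bound on parallel steps from $4k$ to $4$.

The outline, which is to bound the number of steps and then enumerate, comes from [1]. So does the idea of shortcutting between placements with the same relative order. A cover by $2^{O(k\log k)}$ convex cells appears in [3]. Lemma 3 is due to Guibas and Yao [4], and we include a proof.

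We use only two facts without proof [5]. A nonempty polyhedron in $\mathbb R^d_{\ge0}$ has a vertex, that is, a point uniquely determined by making $d$ of its inequalities tight. Rational linear equations can be solved in polynomial time.

## 2. Finding the durations

A *pattern* is a sequence $U^1,\dots,U^d\in(V\cup\{0\})^k$, with $d\ge1$. Given durations $a\in\mathbb R^d_{\ge0}$, the robots start at $s$, and in *phase* $r$ robot $i$ moves with velocity $U^r_i$ for time $a_r$. The placement after phase $r$ is
$$P^r=s+a_1U^1+\dots+a_rU^r,$$
an affine function of $a$. Call $a$ *valid* if $P^d=t$ and the placement is always free.

**Lemma 2.** *Given a pattern, one can find a valid rational $a$, or decide that no valid $a$ exists, in time $(25k^2)^d(N+d)^{O(1)}$.*

*Proof.* The conditions $a\ge0$ and $P^d=t$ are $d+4k$ weak linear inequalities in $a$. The robots stay in the box exactly when they lie in it at each $P^r$. This gives $4kd$ more.

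Overlapping is an open condition and $s$ is free. So if robots $i$ and $j$ ever overlap, they do so at a time $\tau$ interior to some phase $r$. Write $(X,Y)=P^{r-1}_i-P^{r-1}_j$, which is affine in $a$, and $(\mu,\nu)=U^r_i-U^r_j$, which is constant. Such an overlap means
$$0<\tau<a_r,\qquad -w_i<X+\mu\tau<w_j,\qquad -h_i<Y+\nu\tau<h_j. \tag{1}$$

We eliminate $\tau$ in the manner of Fourier and Motzkin. Each of the three double inequalities either does not involve $\tau$, or bounds $\tau$ below and above by affine functions of $a$. A solution $\tau$ exists exactly when the inequalities without $\tau$ hold and every lower bound is less than every upper bound. This is a conjunction of at most nine strict linear inequalities in $a$. Its negation is a disjunction of at most nine weak ones.

Validity is therefore an explicit AND of ORs of $m$ weak linear inequalities, where
$$m\le d+4k+4kd+9\tbinom k2d\le 9k^2d .$$
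So the valid vectors form a union of polyhedra in $\mathbb R^d_{\ge0}$, each defined by some of these inequalities. If the union is nonempty, it contains a vertex of one of them.

Try every set of $d$ of the inequalities. Turn them into equations and, if the solution is unique, test it for validity. There are at most $\binom md\le(em/d)^d\le(25k^2)^d$ sets. ∎

## 3. Bounding the number of steps

Fix $u\in V$ and a free placement $p$ with rectangles $R_1,\dots,R_k$. For $i\ne j$ let
$$\Lambda_{ij}=\{\lambda\in\mathbb R: R_i+\lambda u\text{ meets }R_j\}=-\Lambda_{ji}.$$
By convexity this is an interval, possibly empty, and it does not contain $0$. Write $i\to j$ if it is nonempty and positive. Equivalently, some line of direction $u$ meets $R_i$ and later $R_j$.

If each robot $i$ is displaced by $z_iu$, then $i$ and $j$ overlap exactly when $z_i-z_j\in\Lambda_{ij}$. In particular, only pairs joined by an arrow can overlap.

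**Lemma 3** (Guibas–Yao). *The robots can be ranked $1,\dots,k$ so that $i\to j$ implies that $i$ has smaller rank than $j$.*

*Proof.* Otherwise take a shortest directed cycle. It has length at least three, since $\Lambda_{ji}=-\Lambda_{ij}$. Project its rectangles along $u$ onto a line, obtaining open intervals. Let $j$ have the smallest upper endpoint, and let $i\to j\to l$ on the cycle.

The intervals of $i$ and $l$ meet that of $j$ and end no earlier, so the three intervals share a point. The line of direction $u$ through this point meets $R_i,R_j,R_l$ in that order. Hence $i\to l$, which gives a shorter cycle. ∎

A *slide* along $u$ goes from $p$ to a placement $q$ with $q_i=p_i+z_iu$, where $z_i\in\mathbb R$, such that every placement on the segment $pq$ is free. The reverse of a slide is a slide.

**Lemma 4.** *A slide can be replaced by one parallel step, or by at most $k$ serial steps.*

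*Proof.* Each robot will go straight from $p_i$ to $q_i$, so it stays in the workspace. Let $z_i(\tau)u$ be its displacement at time $\tau$. If $i\to j$, all elements of $\Lambda_{ij}$ exceed $\max(0,z_i-z_j)$, because the segment $pq$ is free. So it suffices to ensure
$$z_i(\tau)-z_j(\tau)\le\max(0,z_i-z_j)\quad\text{whenever } i\to j. \tag{2}$$

*Parallel.* Move all robots at once with velocities $\pm u$. Then $z_i(\tau)$ is the point of $[-\tau,\tau]$ nearest to $z_i$. This is a nondecreasing, 1-Lipschitz function of $z_i$, which gives (2).

*Serial.* Move the robots with $z_i>0$ in order of decreasing rank, and then those with $z_i<0$ in order of increasing rank. If $i$ and $j$ move the same way, the left side of (2) first falls and then rises. Otherwise it is monotone. Either way, it never exceeds the larger of its initial and final values. ∎

**Lemma 5.** *If a schedule exists, then at most $\sigma$ slides lead from $s$ to $t$.*

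*Proof. The plane.* Suppose first that all vectors of $V$ are parallel to $u$. During any schedule, each difference $z_i(\tau)-z_j(\tau)$ takes all values between $0$ and its final value. So one slide leads from $s$ to $t$.

Otherwise choose independent $u,v\in V$. In the basis $(u,v)$, write $s_i=(\xi_i,\eta_i)$ and $t_i=(\xi'_i,\eta'_i)$. Let $\alpha_i$ be the ranks from Lemma 3 for $s$ along $u$, and let $\beta_i$ be those for $t$ along $v$. For large $M$, use
$$(\xi_i,\eta_i)\ \leadsto\ (M\alpha_i,\eta_i)\ \leadsto\ (M\alpha_i,M\beta_i)\ \leadsto\ (\xi'_i,M\beta_i)\ \leadsto\ (\xi'_i,\eta'_i).$$
The first is a slide because its displacements $z_i=M\alpha_i-\xi_i$ satisfy $z_i\le z_j$ whenever $i\to j$. The last is the reverse of a slide of the same kind. Throughout each of the middle two, any two positions differ by at least $M$ in the coordinate that stays fixed, so no robots overlap.

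*The box.* Say that $i$ is *left of* $j$ if $x_i+w_i\le x_j$, and define *below* likewise. The *cell* of a free placement $p$ is the set of placements in the box that satisfy all the left-of and below relations holding in $p$.

A cell is closed and convex, and all its placements are free. It constrains the vectors $x=(x_i)$ and $y=(y_i)$ separately. So any two of its placements $(x,y)$ and $(x',y')$ are joined by two slides, through $(x',y)$.

The left-of relation is determined by the sorted order of the $x_j$ together with the number of robots to the right of each robot. This leaves at most $k!\,k^k\le k^{2k}$ possibilities. The same holds for the below relation, so there are at most $k^{4k}$ cells.

A schedule is a path covered by these finitely many closed sets. By connectedness, there is a chain of distinct cells, the first containing $s$ and the last containing $t$, in which consecutive cells intersect. Use two slides in each. ∎

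## 4. Proof of Theorem 1

By Lemmas 4 and 5, a feasible instance needs at most $k\sigma$ serial steps, or at most $\sigma$ parallel steps.

A serial step is one phase. It is specified by a robot and a velocity, so there are $k|V|$ choices.

A parallel step is $k$ phases. It is specified by a velocity for each robot and the order in which the robots stop, so there are at most $(k|V|)^k$ choices. In its $r$-th phase, the first $r-1$ robots in this order rest and the others move. Ties and robots that do not move correspond to phases of duration zero. Conversely, any nonnegative durations describe a step.

In both modes we therefore need only patterns with $d\le k\sigma$ phases, and at most $(k|V|)^d$ patterns for each $d$.

If $s=t$, output the empty schedule. Otherwise apply Lemma 2 to these patterns in order of increasing number of steps. The first success is an optimal schedule, and it is rational. If there is no success, no schedule exists. The time is
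$$\sum_{d\le k\sigma}(k|V|)^d(25k^2)^d(N+d)^{O(1)}\le(25k^3|V|)^{k\sigma}(N+\sigma)^{O(1)}.$$
In the plane $d\le4k$, so a pattern and a valid vertex form a certificate of polynomial size that can be checked in polynomial time. ∎

**Remarks.**

(a) Each pair of robots has at most three relations on each axis, so there are also at most $3^{k(k-1)}$ cells. Thus Section 3 recovers both step bounds of [1], $4k$ in the plane and $2k\cdot5^{k(k-1)}$ in a box, for every $k$.

(b) The problem statement and algorithm for parallel motion in [1] use a common speed, as we do. The preliminaries of [1] also state a collision rule in which simultaneous translations finish together. Under that rule a slide is one step by definition, so $\sigma$ steps still suffice. For axis-parallel motion, the existence of an $\ell$-step schedule with $\ell\le\sigma$ is then a first-order formula over the reals in the input numbers, of size bounded in terms of $k$. Tarski's quantifier elimination shows that this decision problem is fixed-parameter tractable too.

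## 5. Supplement: the grid theorem

This section concerns serial axis-parallel motion. The argument is the familiar compaction of a rectangle packing, applied to a whole schedule at once.

An *anchor* is the $x$-projection of a start or target rectangle. In a box, the left wall is also an anchor, of length zero.

**Theorem 6.** *If there is a schedule with $\ell\ge1$ steps, then there is one with at most $\ell$ steps in which, between steps, the $x$-projection of every robot*

- *is an anchor, or*
- *lies to the left or right of an anchor, with a gap equal to a sum of fewer than $\ell$ robot widths.*

*Repeated widths and the empty sum are allowed. The analogous statement holds simultaneously for $y$-projections.*

*Proof.* The horizontal moves of a robot cut time into periods, and during each period its $x$-projection is a fixed interval. Take one interval for each period. Call each robot's first and last intervals *pinned*, and likewise the left wall if there is one. The other intervals, fewer than $\ell$ in total, are *loose*. Write $A\prec B$ if $A$ lies entirely to the left of $B$, with touching allowed.

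*Translating loose intervals creates no collision if it preserves all relations $A\prec B$.* Indeed, in each step the moving robot sweeps an axis-parallel rectangle disjoint from each resting robot. If the two are separated vertically, they remain so. Otherwise the one or two intervals of the moving robot lie on the same side of the resting robot's interval, and they remain there.

Let $W$ be the leftmost endpoint of a pinned interval. Call a loose interval *outer* if no pinned interval precedes it. In a box there are none. Every predecessor of an outer interval is outer. So we may translate all outer intervals leftwards together until they lie to the left of $W$.

Take the other loose intervals in increasing order of left endpoint. Push each one left until its left end coincides with the right end of some interval, which may happen at once. This preserves $\prec$, and the interval stops at a pinned predecessor at the latest, so it stays in the box. The interval it meets is pinned or has already been pushed.

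Finally, push the outer intervals to the right in the mirror-image way. Each stops at $W$ or at an outer interval already pushed.

Every loose interval is now joined to a pinned one by a row of abutting loose intervals, as required. Repeat the argument for the $y$-projections, which leaves the $x$-coordinates unchanged, and delete any moves of length zero. ∎

In the plane, the centres of the robots are thus confined to the "stacking" grid of [1]. The number of lines needed in each direction is at most
$$2k+4k^2\tbinom{k+\ell-1}{k}\le k^2\,2^{k+\ell+1},$$
compared with $k^3\,2^{k+\ell+1}$ in [1].

The definition in [1] lists only nonempty stacks, but the empty stack must be included. For example, take unit squares that start and end with centres $(-1,0)$, $(1,0)$, $(1,1)$ and $(\pm\frac32,-2)$, and one more going from $(\frac12,-2)$ to $(\frac12,3)$. Every optimal schedule has three steps and uses the line $x=0$, which arises only from an empty stack.

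**Corollary 7.** *For serial axis-parallel motion in a box, one can find an optimal schedule, or decide that none exists, in time $2^{O(k^3\log k)}N^{O(1)}$.*

*Proof.* By Section 3, an optimal schedule has at most $L=2k^{4k+1}$ steps. A sum of fewer than $L$ widths is determined by $k$ multiplicities, so it takes at most $L^k$ values. By Theorem 6, each of the $2k$ coordinates may be restricted to an explicit set of $O(kL^k)$ values. This leaves $2^{O(k^3\log k)}$ placements.

Join two free placements among these if one collision-free step leads from one to the other, which can be tested in polynomial time. Then run breadth-first search from $s$ to $t$. ∎
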